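# QUANTUM COSMOLOGICAL RELATIONAL MODELS IN 1-d WITH UNAPPROXIMATED NEWTONIAN POTENTIALS

Claude

*Autonomous unpublished manuscript*

**Abstract**

Scaled relational particle models on a line have analogues of curvature, cosmological constant, dust and radiation. With dust, their quantum theory has so far been treated by replacing the Newtonian pair potentials with a function of scale. This paper keeps the pair potentials, for any $N\ge3$ masses, in flat and open models with nonnegative cosmological constant. 1) The timeless wave equation has an outgoing Green operator, which obeys the WKB bound of the Friedmann model up to an absolute constant. This gives exact normalizable solutions and error bounds. 2) For exact solutions that start out semiclassical, scale dominates shape at all later scales if and only if dust domination ends at an expansion factor much smaller than $\hbar^{-1/(2p)}$, where $p$ is the largest growth exponent of shape perturbations. 3) Otherwise the probability density at that critical scale tends to that of a classical solution with a random amplitude, whose law is explicit. This description is complete for three particles. For more particles it holds up to the first multiple collision.

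## 1 Introduction

### 1.1 Relational particle models and cosmology

A relational particle model (RPM) [1] makes no reference to absolute position, orientation or time. Like general relativity, it has a quadratic constraint, which becomes a timeless wave equation on quantization. Anderson [2] studied the scaled RPM of $N$ particles on a line, called *$N$-stop metroland*. He matched its energy to spatial curvature, and its quadratic, Newtonian and inverse-square potentials to cosmological constant, dust and radiation.

In [2] the free and oscillator models are solved exactly. Dust and radiation are treated in the *scale-dominates-shape approximation*, which discards the shape dependence of the potential. Anderson points out that this fails near double collisions, and that wavepackets may leave the wedges in which it holds. He leaves open whether the semiclassical regime is stable.

### 1.2 What is known about the unapproximated problem?

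A) Without dust, the equal-mass model with equal couplings is Calogero's [3]. It stays soluble if the quadratic term is replaced by a Coulomb term in the hyperradius [4]. That term is again a function of scale alone.

B) The semiclassical scheme for RPM's was developed further in [5], and for a scale-invariant model in [6]. Validity conditions for semiclassical time in minisuperspace are proposed in [7]. These treatments use formal expansions rather than bounds on the distance to an exact solution. Classical perturbations of Newtonian particle cosmologies are studied in [8].

C) Outgoing $N$-body resolvents are known away from thresholds, with model-dependent constants [9], and two-cluster thresholds are analysed in [10]. The flat dust model lies at the threshold of total break-up. The zero-energy estimates of [11] concern one-body potentials that decay in every direction, which a sum of pair potentials does not.

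D) For smooth Hamiltonians, certain unstable classical channels carry no quantum states [12], and wavepackets spread along unstable manifolds [13]. The idea that an unstable quantum mode turns into a random classical amplitude is familiar from inflation [14].

### 1.3 Outline and results

Secs 2 and 3 contain the classical preliminaries. Sec 4 constructs the Green operator (Result 1). Its bound is independent of $N$, the masses and the couplings, and includes zero energy. The proof combines complex scaling [15] with Mourre's differential inequality [16], in the spirit of Richard's paper in [11].

Sec 5 justifies the scale-dominates-shape approximation for exact solutions (Result 2). Sec 6 determines what replaces it when it fails (Result 3), and deduces a necessary and sufficient stability criterion (Result 4). Sec 7 gives examples, and Sec 8 discusses the Problem of Time and the limitations of this work. An auxiliary reflection law is proved in the Appendix.

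## 2 Set-up for scaled N-stop metroland

### 2.1 Coordinates and potential

Fix masses $m_a>0$, an ordering $q_1<\dots<q_N$ and the centre of mass at the origin. Put $n=N-1$ and $l=N-2\ge1$. In the mass metric, the configurations form a convex cone in $\mathbb R^n$ over a domain $\Sigma\subset\mathbb S^{l}$. I write $\rho=e^s$ for the hyperradius and $\omega\in\Sigma$ for the shape. The distance to the collision wall $r_{ab}:=|q_a-q_b|=0$ is $x_{ab}=\sqrt{m_am_b/(m_a+m_b)}\,r_{ab}$.

The potential is
$$V=-\sum_{a<b}\frac{G_{\rm N}m_am_b}{r_{ab}}-\frac{\lambda}{2}\rho^2-\sum_{a<b}\frac{R_{ab}}{x_{ab}^2}.\tag{1}$$
The middle term is also a sum of pair potentials, since $\rho^2\sum m_a=\sum_{a<b}m_am_br_{ab}^2$. Throughout, the energy $E$ and the couplings satisfy
$$E\ge0,\qquad\lambda\ge0,\qquad\sum_{a<b}\max(R_{ab},0)<\hbar^2/8.\tag{2}$$
The first two conditions mean a flat or open model with $\Lambda\ge0$. The third prevents fall to the centre.

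Write the dust term as $-W(\omega)/\rho$, let $K=\min W$, and define
$$U=We^s+Ee^{2s}+\tfrac12\lambda e^{4s},\qquad U_0=Ke^s+Ee^{2s}+\tfrac12\lambda e^{4s},\qquad v_0=\sqrt{2U_0}.$$
The analogue Friedmann equation is $\rho\dot\rho=v_0$.

### 2.2 The central shape

The function $W/\rho$ is convex on the cone and homogeneous of degree $-1$. The Hessian of $W$ on $\Sigma$ is therefore the Euclidean Hessian of $W/\rho$ plus $W$ times the metric, and is positive definite. As $W$ diverges at the walls, it has exactly one critical point, its minimum $\omega_0$. This is Moulton's central configuration [17].

Choose units in which $K=1$ and the initial scale is $\rho=1$. Take coordinates $y\in\mathbb R^l$ about $\omega_0$ in which the shape metric $g$ has determinant 1, $g(0)$ is the identity, and
$$W=1+\tfrac12\sum_j\mu_jy_j^2+O(|y|^3),\qquad\mu_j>0.$$
Let $\mu=\mathrm{diag}(\mu_j)$. Three quantities govern what follows:
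$$p=\frac{\sqrt{1+8\mu_{\max}}-1}{4},\qquad\rho_c=\hbar^{-1/(2p)},\qquad\rho_f=\frac1{\max(E,\lambda^{1/3})}.\tag{3}$$
Here $\rho_f\le\infty$ is the scale at which dust stops dominating. Outside Sec 4, I fix the masses and assume $E,\lambda\le1$ and $R_{ab}=o(\hbar)$. These parameters may depend on $\hbar$. Radiation then drops out of the classical problem.

## 3 The classical problem

### 3.1 Scale as the independent variable

In the rectified time $d\tau=dt/\rho^2$ of [2], the constraint is $\frac12(D^2+|\eta|_g^2)=U$. Here $D=\rho\dot\rho$ is conjugate to $s$, and $\eta$ to $\omega$. Since $dD/d\tau=\partial_sU>0$, an expanding solution keeps expanding. Put
$$\eta=v_0q,\qquad D=v_0\Gamma,\qquad\Omega=e^s/U_0\in(0,1],\qquad\beta=v_0'/v_0\in[\tfrac12,2],$$
where a prime means $d/ds$. Then $\Gamma^2=1+\Omega(W-1)-|q|_g^2$, and Hamilton's equations are
$$y'=g^{-1}q/\Gamma,\qquad q'=-\beta q+\partial_y(\Omega W-|q|_g^2)/(2\Gamma).$$
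For small $X=(y,q)$ they take the form
$$y'=q+\mathcal N_1,\qquad q'=-\beta q+\tfrac12\Omega\mu y+\mathcal N_2,\qquad|\mathcal N_i|\le C|X|(|q|+\Omega|y|).\tag{4}$$
All derivatives of the coefficients are bounded uniformly in $s$, $E$ and $\lambda$.

Let $\gamma_j$ solve $\gamma_j''+\beta\gamma_j'=\frac12\Omega\mu_j\gamma_j$ with $\gamma_j(0)=1$ and $\gamma_j'(0)=0$. Then $M_j=\gamma_j'/\gamma_j$ obeys
$$M_j'=\tfrac12\Omega\mu_j-\beta M_j-M_j^2.\tag{5}$$
Since $p(p+\frac12)=\mu_{\max}/2$, this gives $0\le M_j\le p$ for $s\ge0$. Write $M=\mathrm{diag}(M_j)$.

### 3.2 Orbits near the central shape

Cut off $\mathcal N_i$ and $\Gamma-1$ smoothly between $|X|=\delta$ and $|X|=2\delta$, for a small fixed $\delta$. The $\mathcal N_i$ then have global Lipschitz constant $O(\delta)$, and $\frac12\le\Gamma\le2$. Let $X(s,\xi)$ be the solution with $X(0)=(\xi,0)$, and put $\Theta(s)=\min(e^s,\rho_f)^p$.

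**Lemma 1.** *The following hold for $s\ge0$, with constants independent of $E$ and $\lambda$.*

*a) If $|\xi|\Theta(s)\le c$, then $|X|\le C|\xi|\Theta(s)<\delta$. Such orbits do not feel the cutoff.*

*b) The map $\xi\mapsto y(s,\xi)$ is a diffeomorphism of $\mathbb R^l$. Write $\xi=\xi(s,y)$, $q=Q(s,y)$ and $J=\det\partial_y\xi$. For $|y|\le1$, the first and second $(s,y)$-derivatives of $Q$ are bounded by $C$, and those of $\xi$ and $\ln J$ by $Ce^{s/20}$.*

*Proof.* a) By (4), $n_1=(p+\frac12)|y|+|q|$ satisfies $n_1'\le pn_1+Cn_1^2$. This proves the bound for $e^s\le\rho_f$. Beyond that point $\Omega\le2\rho_fe^{-s}$, whose integral is at most 2. Moreover $n_2=|y|+4|q|$ satisfies $n_2'\le C\Omega n_2$ while it is small. So the orbit grows by at most a further constant factor.

b) Let $(Y,MY+Y_1)$ be a tangent vector to the family, or the difference of two of its orbits. By (4) and (5),
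$$Y'=MY+Y_1+O(\delta)(|Y|+|Y_1|),\qquad Y_1'=-(\beta+M)Y_1+O(\delta)(|Y|+|Y_1|).$$
Initially $Y_1=0$. For small $\delta$ the cone $|Y_1|\le|Y|/100$ is invariant, and in it $|Y|'\ge-|Y|/50$. The map is thus a proper injective local diffeomorphism, and hence a diffeomorphism. Also, the velocity field $\mathcal V=Q+\mathcal N_1$ and $Q$ both have $y$-derivative within $1/50$ of $M\ge0$.

Now differentiate the $q$-equation $k$ times in $y$, first for $k=2$ and then for $k=3$. The terms linear in $\partial_y^kQ$ damp it at a rate of at least $\beta-(k+1)/50-O(\delta)\ge\frac14$. The other terms contain only lower derivatives, which are already bounded. So $\partial_y^kQ$ is bounded.

Along orbits, $\xi'=0$ and $(\ln J)'=-\mathrm{div}\,\mathcal V$. Differentiating these equations $k=1,2$ times in $y$ gives growth at most $Ce^{ks/50}$. The $s$-derivatives follow from the same transport equations. ∎

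### 3.3 Orbits that leave the central shape

Suppose that, as $\hbar\to0$,
$$E\rho_c\to\bar E<\infty,\qquad\lambda\rho_c^3\to\bar\lambda<\infty.\tag{6}$$
Shift $s$ so that $s=0$ at $\rho=\rho_c$. The system (4) then converges to the one with parameters $\bar E,\bar\lambda$.

For $s\le0$ write it as $X'=\mathsf AX+\mathsf B(s,X)$, where $\mathsf A$ is the linear part at $\Omega=1$, $\beta=\frac12$. The matrix $\mathsf A$ is diagonalizable, with largest eigenvalue $p$. The remainder $\mathsf B$ vanishes at $X=0$ and has Lipschitz constant $O(e^s+|X|)$. For the orbit with $\xi=\sqrt\hbar\,z$, the function $\tilde X=e^{-ps}X$ solves
$$\tilde X(s)=e^{(\mathsf A-p)(s+\ln\rho_c)}(z,0)+\int_{-\ln\rho_c}^se^{(\mathsf A-p)(s-r)}e^{-pr}\,\mathsf B(r,e^{pr}\tilde X(r))\,dr.\tag{7}$$
The first term converges boundedly to $(\alpha,p\alpha)$, where
$$\alpha=\frac{2p+1}{4p+1}\,z^{\rm top}\tag{8}$$
and $z^{\rm top}$ is the component of $z$ in the $\mu_{\max}$ eigenspace.

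On bounded sets of $\tilde X$, the integrand has the integrable Lipschitz constant $O(e^r+e^{pr})$. So (7) and its limiting equation are contractions for $s$ sufficiently negative. By Gronwall's inequality and dominated convergence, the orbit converges there to the unique solution $X_\alpha$ of the limiting system with
$$e^{-ps}X_\alpha(s)\to(\alpha,p\alpha)\quad\text{as }s\to-\infty.\tag{9}$$
This solution depends continuously on $\alpha$. I denote its shape and dilational momentum by $\omega_\alpha(s)$ and $D_\alpha(s)$.

### 3.4 Double collisions

Call a collision *simple* if only one pair collides. Near such a point use Cartesian coordinates $(x,Y)$ with $x=x_{ab}$, so that $V=-k/x+V_2$ with $k>0$ and $V_2$ smooth. Let $r=\pm\sqrt x$, with the sign of $\dot x$. Then
$$\frac{d}{dr}(Y,P_Y)=\frac{2r^2\,(P_Y,-\partial_YV_2)}{\sqrt{2k+r^2(2E-2V_2-|P_Y|^2)}}.\tag{10}$$
This system is smooth through $r=0$. It continues the orbit by the usual elastic bounce, which preserves $(Y,P_Y)$ and $D$.

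Let $s_*(\alpha)$ be the supremum of the values of $s$ that $X_\alpha$ reaches with finitely many simple collisions and no others. By continuous dependence, the sets $\{s_*>\sigma\}$ are open.

For $N=3$ one has $s_*=\infty$. Indeed, a bounded range of $s$ takes finite Newtonian time and contains no triple collision. The speed is bounded away from the walls, so the orbit crosses between the two walls only finitely often. After the last crossing, $\dot P_Y$ is bounded. Hence $P_Y$ is bounded, and (10) gives a lower bound on the time between bounces.

## 4 Exact solutions of the quantum problem

### 4.1 The timeless equation

I use the Laplacian ordering, as in [2], and Dirichlet conditions at the walls. Finite kinetic and potential energy force these conditions, because $1/r_{ab}$ is not locally integrable on a line. With $\Psi=\rho^{-(n-2)/2}\Phi$, the equation $(-\frac12\hbar^2\Delta+V-E)\Psi=0$ becomes $P\Phi=0$, where
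$$P=\tfrac12D^2+H_S-U,\qquad D=-i\hbar\partial_s,$$
$$H_S=\frac{\hbar^2}2\Big(-\Delta_\Sigma+\frac{(n-2)^2}4\Big)-\sum_{a<b}\frac{R_{ab}}{x_{ab}(\omega)^2}.$$
Norms are taken in $L^2(ds\,d\omega)$, so that $\|\Phi\|^2=\int|\Psi|^2\rho^{-2}d^nx$. This is the naïve Schrödinger measure in the conformal frame of the rectified time.

The function $x_{ab}^{1/2}$ is a positive solution of
$$\Big(-\Delta_\Sigma+\tfrac14(n-2)^2\Big)\phi=\tfrac14\Big(x_{ab}^{-2}+(n-1)^2\Big)\phi.$$
It therefore yields the Hardy inequality $-\Delta_\Sigma+\frac14(n-2)^2\ge\frac14(x_{ab}^{-2}+1)$. Together with (2), this gives
$$H_S\ge\hbar^2/8,\qquad W\le\epsilon H_S+C_{\epsilon,\hbar}\quad\text{for every }\epsilon>0.\tag{11}$$

Let $\mathcal Q$ be the completion of $C_c^\infty(\mathbb R\times\Sigma)$ in the norm
$$\|\Phi\|_{\mathcal Q}^2=\|D\Phi\|^2+2\langle\Phi,(H_S+U)\Phi\rangle.$$
With $v(s)=\sqrt{v_0^2+\hbar^2/4}$, one has $\|\Phi\|_{\mathcal Q}^2\ge\|D\Phi\|^2+\|v\Phi\|^2$.

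### 4.2 The outgoing Green operator

Let $P_\theta$ be $P$ with $U(s+i\theta,\omega)$ in place of $U$. For small $\theta>0$ this deformation damps expanding waves. Let $1_\sigma$ be the indicator function of $\{s\ge\sigma\}$.

**Result 1.** *Assume only (2). For $0<\theta<\pi/4$, the operator $P_\theta$ has an inverse $G_\theta$. As $\theta\to0$ this converges in norm to an operator $G$ on $L^2$, with the following properties.*

*i) For all $\sigma,\sigma'\in[-\infty,\infty)$,*
$$\|1_\sigma G1_{\sigma'}\|\le\frac{61}{\hbar\sqrt{v(\sigma)v(\sigma')}}.\tag{12}$$
*In particular $\|G\|\le122/\hbar^2$.*

*ii) $PGf=f$ for every $f\in L^2$. Also $\chi(s)Gf\in\mathcal Q$ whenever $\chi$ is bounded, Lipschitz and zero for large positive $s$. For $\Phi\in C_c^\infty$ one has $GP\Phi=\Phi$.*

*iii) $\|e^{-D/(2\hbar)}Gf\|\le40\hbar^{-2}\|e^{-D/(2\hbar)}f\|$ whenever the right-hand side is finite.*

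The WKB Green function of the Friedmann model has modulus $1/(\hbar\sqrt{v_0(s)v_0(s')})$. So (12) says that the collision singularities cost at most an absolute constant.

The adjoint $G^*$ arises in the same way from $\theta<0$. Thus $(G-G^*)f$ is a normalizable solution of $P\Phi=0$ at all scales, for every $f\in L^2$. Moreover, a normalizable approximate solution $\Phi$ with residual $f=P\Phi$ differs from the exact solution $\Phi-Gf$ by an amount that (12) controls.

### 4.3 Proof of Result 1

**1) Invertibility.** In $-\mathrm{Im}\,e^{-i\theta/2}\langle\Phi,P_\theta\Phi\rangle$, the positive terms $\frac12D^2+H_S$ and $We^s$ both have coefficient $\sin\frac\theta2$. The $E$ and $\lambda$ terms have coefficients $\sin\frac{3\theta}2$ and $\sin\frac{7\theta}2$, which are no smaller. Hence
$$|\langle\Phi,P_\theta\Phi\rangle|\ge\tfrac12\sin\tfrac\theta2\,\|\Phi\|_{\mathcal Q}^2\ge\tfrac\theta5\|\Phi\|_{\mathcal Q}^2.$$
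The Lax–Milgram theorem provides $G_\theta:\mathcal Q^*\to\mathcal Q$. Writing $F(\theta)=\langle f,G_\theta f\rangle$, we get
$$\|G_\theta f\|_{\mathcal Q}^2,\ \|G_\theta^*f\|_{\mathcal Q}^2\le\frac5\theta|F(\theta)|,\qquad|F(\theta)|\le\frac5\theta\|f/v\|^2.\tag{13}$$

**2) Dependence on $\theta$.** The inverse built from $U(s+t+i\theta,\omega)$ is holomorphic in $t+i\theta$, and changing $t$ conjugates it by a translation. The Cauchy–Riemann equation gives
$$\partial_\theta\langle f_1,G_\theta f\rangle=i\langle f_1,\partial_sG_\theta f\rangle+i\langle\partial_sG_\theta^*f_1,f\rangle,$$
first for smooth vectors and then by continuity. For unit vectors, therefore,
$$|\partial_\theta\langle f_1,G_\theta f\rangle|\le\hbar^{-1}\big(\|G_\theta f\|_{\mathcal Q}+\|G_\theta^*f_1\|_{\mathcal Q}\big).\tag{14}$$

**3) Diagonal bound.** Let $\|f\|=1$, and let $v\ge a\ge\hbar/2$ on the support of $f$. Put $\theta_a=\hbar/(3a)<\pi/4$. For $\theta\ge\theta_a$, (13) gives $|F|\le15/(\hbar a)$.

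By (13) and (14), $|\partial_\theta\sqrt{|F|}|\le\hbar^{-1}\sqrt{5/\theta}$. Integrating down from $\theta_a$ gives $\sqrt{|F|}\le\frac53\sqrt{15/(\hbar a)}$. So $|F|\le45/(\hbar a)$ for all $\theta$, and
$$\|G_\theta f\|_{\mathcal Q},\ \|G_\theta^*f\|_{\mathcal Q}\le15(\theta\hbar a)^{-1/2}.\tag{15}$$
With $a=\hbar/2$, this makes (14) integrable at $\theta=0$, uniformly over all unit vectors. Norm convergence follows.

**4) Off-diagonal bound.** Let $v\ge a_1\ge a$ on the support of a unit vector $f_1$. By (15),
$$|\langle f_1,G_{\theta_{a_1}}f\rangle|\le a_1^{-1}\|G_{\theta_{a_1}}f\|_{\mathcal Q}\le\frac{15\sqrt3}{\hbar\sqrt{aa_1}}.$$
Integrating (14) over $(0,\theta_{a_1})$ adds at most $20\sqrt3/(\hbar\sqrt{aa_1})$. Since $35\sqrt3<61$, this proves (12) for $\sigma\ge\sigma'$. The other case follows by using $G_\theta^*$.

**5) The equation.** For $u_\theta=G_\theta f$ and real $\chi$,
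$$\tfrac12\|D\chi u_\theta\|^2+\langle\chi u_\theta,(H_S-U)\chi u_\theta\rangle\le|\langle\chi^2u_\theta,f\rangle|+\tfrac12\hbar^2\|\chi'u_\theta\|^2.$$
On the support of $\chi$, (11) gives $U\le\frac12H_S+C$. So $\chi u_\theta$ is bounded in $\mathcal Q$ as $\theta\to0$, and the weak form of the equation passes to the limit. For $\Phi\in C_c^\infty$, let $\theta\to0$ in $G_\theta P_\theta\Phi=\Phi$. This proves ii).

**6) Exponential bound.** Take $f$ and $f_1$ with bounded $D$-spectrum. Analytic continuation of the translation identity in step 2 gives
$$\langle f_1,Gf\rangle=\langle e^{\theta D/\hbar}f_1,G_\theta e^{-\theta D/\hbar}f\rangle.$$
By (13), $\|G_{1/2}\|\le40/\hbar^2$. Density now gives iii). ∎

## 5 Where scale dominates shape

### 5.1 The semiclassical wavefunction and its exact continuation

Expanding to quadratic order in shape, in the manner of Halliwell and Hawking [18], gives
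$$\Phi_{\rm sc}=v_0^{-1/2}\,e^{\frac i\hbar\int_0^sv_0}\,\hbar^{-l/4}\,\psi(s,y/\sqrt\hbar),$$
which I set to zero outside the chart. Here $\psi$ obeys the emergent-time Schrödinger equation
$$iv_0\partial_s\psi=-\tfrac12\Delta_z\psi-\tfrac12e^s\sum_j\mu_jz_j^2\,\psi.\tag{16}$$
Fix any initial state $\psi_0\in L^2(\mathbb R^l)$ of norm 1. Using (5), one checks that the solution is
$$\psi=\Big(\prod_j\gamma_j^{-1/2}\Big)e^{\frac i2v_0\sum M_jz_j^2}\;b\Big(s,\frac{z_1}{\gamma_1},\dots,\frac{z_l}{\gamma_l}\Big),\tag{17}$$
$$b(s)=e^{\frac i2\sum t_j(s)\partial_j^2}\psi_0,\qquad t_j(s)=\int_0^s\frac{dr}{v_0\gamma_j^2}\le\sqrt2.$$

Let $\chi_0(s)$ rise smoothly from 0 to 1 across $[0,1]$, and define
$$\Phi_+=Gf,\qquad f=-i\hbar v_0\chi_0'\,\Phi_{\rm sc}.\tag{18}$$
Then $\Phi_+$ solves the unapproximated equation for all $s>1$ and all shapes. By (12),
$$\|1_\sigma\Phi_+\|^2\le C_0\|\psi_0\|^2/v(\sigma),\tag{19}$$
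where $C_0$ depends only on $\chi_0$.

Let $\sigma\ge1$ depend on $\hbar$. I say that *scale dominates shape at $\sigma$* if there are smooth functions $u$ on $[\sigma,\sigma+1]\times\Sigma$, whose supports in shape shrink to $\omega_0$, such that on this slab
$$\|\Phi_+-u\|=o(\|u\|),\qquad\|(D-v_0)u\|+\|\hbar\nabla_\omega u\|=o(v_0(\sigma)\|u\|).$$
This is the quantum form of the two conditions in [2]: both the kinetic energy of shape and the shape dependence of the potential are negligible.

**Result 2.** *If $\min(e^\sigma,\rho_f)/\rho_c\to0$, then scale dominates shape at $\sigma$, with $v_0\int|u|^2d\omega\to1$. If $\sigma$ is bounded, then also $\|\Phi_+-\Phi_{\rm sc}\|\to0$ on the slab.*

When $\rho_f/\rho_c\to0$, this places no upper limit on $\sigma$. By (19), it suffices to prove the result for Schwartz $\psi_0$.

### 5.2 A WKB function with summable error

The following construction adapts that of Schubert, Vallejos and Toscano [13]. Fix a large $Z$ and put $B(s,z)=\kappa(z/Z)b(s,z)$. Here $\kappa$ is a smooth cutoff, supported in the unit ball and equal to 1 near the origin. Let $T\ge1$ satisfy
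$$Z\sqrt\hbar\,\Theta(T+1)\le c.\tag{20}$$

For $0\le s\le T+1$, the orbits with $|\xi|\le Z\sqrt\hbar$ are true orbits. They start from $\eta=0$, so by Lemma 1 they sweep out a Lagrangian graph $dS=v_0(\Gamma\,ds+Q\cdot dy)$, with $S(0,y)=0$. The amplitude $A=(J/\partial_sS)^{1/2}$ satisfies $\mathrm{div}(A^2\nabla S)=0$. Put
$$u=\hbar^{-l/4}A\,e^{iS/\hbar}B(s,z),\qquad z=\xi(s,y)/\sqrt\hbar.$$
Then
$$|u|^2\,ds\,dy=|B|^2\,dz\,\frac{ds}{\partial_sS},\qquad\|(-i\hbar\nabla-\nabla S)u\|_{L^2(dy)}\le C\sqrt\hbar\,e^{s/20}v_0^{-1/2}.\tag{21}$$

The Hamilton–Jacobi and transport equations give $Pu=\hbar^{1-l/4}Ae^{iS/\hbar}\mathcal E$, with
$$\mathcal E=-iv_0\Gamma\,\partial_sB-\tfrac12\sum_{j,k}(\nabla\xi_j\cdot\nabla\xi_k)\,\partial_j\partial_kB+o(1)e^{s/10}.$$
Here $\partial_s$ is taken at fixed $z$, and the remainder is measured in $L^2(dz)$. The remainder contains the radiation term and terms with a factor $\sqrt\hbar$ or $\hbar$. By Lemma 1b), $\|\mathcal E\|\le Ce^{s/10}$.

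On bounded $s$-intervals, $\Gamma\to1$ and $\nabla\xi_j\cdot\nabla\xi_k\to\delta_{jk}\gamma_j^{-2}$ on the support of $u$. Since $iv_0\partial_sb=-\frac12\sum\gamma_j^{-2}\partial_j^2b$, only derivatives of the cutoff survive. Thus $\limsup_{\hbar\to0}\|\mathcal E\|\le\epsilon_Z$ there. I use $\epsilon_Z$ for any quantity, independent of $s$, that tends to zero as $Z\to\infty$.

Let $\chi_T(s)=1-\chi_0(s-T)$. Applying (12) to each unit interval of $s$ gives
$$\sup_\sigma v(\sigma)^{1/2}\|1_\sigma G\chi_0\chi_TPu\|\le C\sum_{j\ge0}e^{-j/2}\sup_{j\le s\le\min(j+1,\,T+1)}\|\mathcal E\|.\tag{22}$$
By dominated convergence, the upper limit of the right-hand side is at most $\epsilon_Z$.

Finally, on bounded intervals $S=\int_0^sv_0+\frac12v_0\sum M_jy_j^2+O(|y|^3)$ and $\xi_j=y_j/\gamma_j+O(|y|^2)$. Comparison with (17) gives, on such intervals,
$$\limsup\|u-\Phi_{\rm sc}\|\le\epsilon_Z,\qquad\limsup\hbar^{-1}\|[P,\chi_0]u-f\|\le\epsilon_Z.\tag{23}$$

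### 5.3 Large scales do not react back on smaller ones

By Result 1ii),
$$\chi_0\chi_Tu=G[P,\chi_0]u+G\chi_0\chi_TPu+G[P,\chi_T]u.\tag{24}$$
The last term contains all later collisions, so it must be estimated without WKB methods.

Shift $s$ by $T$, divide $P$ by $v_0(T)^2$, and multiply wavefunctions by $v_0(T)^{1/2}$. Result 1 keeps its form, with $h=\hbar/v_0(T)\to0$ in place of $\hbar$. By (21),
$$-[P,\chi_T]u=f_T+o(h),\qquad f_T=ih\chi_T'(\partial_sS)u.$$
The function $f_T$ is supported in $0\le s\le1$ and has norm $O(h)$. Also $(D-a)f_T=o(h)$, where $a=v_0\Gamma\ge\frac12$. Extend $a$ to be constant in $s$ outside $[0,1]$. It is uniformly Lipschitz by Lemma 1.

Take a smooth $0\le\vartheta\le1$ that equals 1 below $\frac18$ and 0 above $\frac14$. Since $[\vartheta(D),a]=O(h)$,
$$\tfrac14\|\vartheta(D)f_T\|^2\le\langle\vartheta(D)f_T,(a-D)\vartheta(D)f_T\rangle=o(h)\|\vartheta(D)f_T\|.$$
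So $\vartheta(D)f_T=o(h)$. It is also $O(h^\infty)$ outside any fixed neighbourhood of $[0,1]$, because the kernel of $\vartheta(D)$ decays rapidly. Define
$$w=G(1-\vartheta(D))f_T,\qquad\tilde u=\chi_0\chi_Tu+w.$$
Equations (12) and (22)–(24) give, in either system of units,
$$\limsup_{\hbar\to0}\ \sup_\sigma v(\sigma)^{1/2}\|1_\sigma(\Phi_+-\tilde u)\|\le\epsilon_Z.\tag{25}$$

By Result 1, both $w$ and $e^{-(D-1/8)/(2h)}w$ have norm $O(1/h)$. The part of $w$ with $D\le\frac1{10}$ is therefore $O(h^\infty)$, even after multiplication by powers of $D$. Multiplication by a real $\chi\in C_c^\infty(\mathbb R)$ is convolution in $D$ with a Schwartz function of width $h$. Hence
$$\langle\chi w,D\chi w\rangle=\langle\chi w,\max(D,\tfrac1{16})\chi w\rangle+O(h^\infty).\tag{26}$$

The left-hand side equals $\int\chi^2j[w]\,ds$, where the current in scale satisfies
$$j[w]=\mathrm{Re}\int\bar w\,Dw\,d\omega,\qquad h\,j[w]'=-2\,\mathrm{Im}\int\bar w\,Pw\,d\omega.\tag{27}$$
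By Result 1ii), $j[w]$ and its derivative are integrable near $s=-\infty$, so $j[w]$ tends to zero there. On $s\le-\frac12$ we have $Pw=O(h^\infty)$, and thus $j[w]=O(h^\infty)$. Now (26) gives
$$\chi w\to0\quad\text{whenever }\chi\text{ is supported in }s<-\tfrac12.\tag{28}$$

To finish the proof of Result 2, return to the original units and take $T=\sigma+2$. The hypothesis says that $\sqrt\hbar\,\Theta(\sigma)\to0$, so (20) holds eventually. By (25) and (28), $\Phi_+$ agrees with $u$ on the slab up to a relative error $\epsilon_Z+o(1)$. Lemma 1a) and (21) give the required properties of $u$. Let $Z\to\infty$ sufficiently slowly. The last assertion follows from (23). ∎

## 6 The quantum problem beyond that approximation

### 6.1 The limiting distribution of shape

Assume (6). Let $\alpha$ be a random vector in the $\mu_{\max}$ eigenspace, whose law is the joint distribution in the state $\psi_0$ of the commuting operators
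$$\hat\alpha_j=\frac{(2p+1)z_j-i\sqrt2\,\partial_j}{4p+1}\qquad(\mu_j=\mu_{\max}).\tag{29}$$
Let $\mathsf m_0$ measure the expected rectified time that the orbit (9) spends in a region:
$$\int\phi\,d\mathsf m_0=\mathbb E\int_{-\infty}^{s_*(\alpha)}\phi(s,\omega_\alpha(s))\,\frac{ds}{D_\alpha(s)}.$$

**Result 3.** *Every weak limit point $\mathsf m$, as $\hbar\to0$, of the measures*
$$\rho_c^{1/2}\,|\Phi_+(s+\ln\rho_c,\omega)|^2\,ds\,d\omega$$
*on $\mathbb R\times\bar\Sigma$ satisfies $\mathsf m\ge\mathsf m_0$. For every $\sigma$,*
$$(\mathsf m-\mathsf m_0)\big((\sigma,\sigma+1)\times\bar\Sigma\big)\le C_0\,e^{-\sigma/2}\,\mathrm{Prob}(s_*\le\sigma+1).\tag{30}$$
*In particular, for $N=3$ and any masses, these measures converge to $\mathsf m_0$.*

Limit points exist by (19).

### 6.2 Proof of Result 3

I use the following standard facts about Wigner measures [19, Ch. 5]. A family bounded in $L^2_{\rm loc}$ has, along a subsequence, a positive limiting measure $\nu$ on phase space. The projection of $\nu$ is at most the weak limit of the position densities. If $P\tilde u=o(h)$, then wherever the coefficients are smooth, $\nu$ lies on the constraint surface and is invariant under the classical flow. The Appendix extends this invariance through simple collisions.

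Shift $s$ by $\ln\rho_c$, divide $P$ by $\rho_c$, and multiply wavefunctions by $\rho_c^{1/4}$. Planck's constant becomes $h=\hbar\rho_c^{-1/2}$.

**1) The amplitude.** Under (6) the original $E$ and $\lambda$ tend to zero. So, at any fixed shifted $s$, $t_j$ tends to the flat dust value of $t_j(\infty)$, and $b(s)$ tends to a limit $b_\infty$.

For a top mode in the flat model, $e^{-(p+1/2)s}$ is a second solution of the $\gamma_j$-equation. The Wronskian identity gives
$$\big(e^{-(p+1/2)s}/\gamma_j\big)'=-\sqrt2\,(p+\tfrac12)/(v_0\gamma_j^2),$$
and so $t_j(\infty)=\sqrt2/(2p+1)$. The law $|b_\infty|^2dz$ is that of the operators $z_j-it_j(\infty)\partial_j$ in $\psi_0$. Its image under (8) is thus the law of (29).

The map $\psi_0\mapsto b_\infty$ is unitary. Suppose first that $b_\infty\in C_c^\infty$, and take $Z$ so large that $\kappa(z/Z)=1$ on its support. Choose the shifted value of $T$ fixed and so negative that (20) and Sec 3.3 apply. On bounded intervals of the shifted $s$, Secs 5.2 and 5.3 give
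$$\tilde u=O(1),\qquad P\tilde u=O(h\rho_c^{1/10-1/2})+o(h)=o(h).$$
These estimates hold in $L^2$ up to the walls.

**2) Lower bound.** Let $\nu$ be a Wigner measure of $\tilde u$, and let $\nu_0$ be the phase space version of $\mathsf m_0$. On $s<T-1$, (28) removes $w$. By (21) and the Lipschitz bounds of Lemma 1, $u$ concentrates there on the limiting graph of $dS$. Its density is $|b_\infty|^2dz\,ds/D$ along the limiting orbits of Sec 3.3. Hence $\nu=\nu_0$ on $s<T-1$.

Invariance carries this measure along the orbits and through each simple collision. The continued flow is reversible and $s$ increases along it, so different orbit segments do not overlap in phase space. Therefore
$$\nu\ge\nu_0.\tag{31}$$
Letting $Z\to\infty$ in (25) gives $\mathsf m\ge\mathsf m_0$.

**3) Upper bound.** Let $\mathcal O$ be the open set of $z$ for which $s_*>\sigma+1$. Suppose that $b_\infty$ is supported in $\mathcal O$, and take $T<\sigma-3$. Choose $\chi=1$ on $[\sigma,\sigma+1]$, with support above $T+1$ and below all the relevant values of $s_*$.

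By (27), $j[\tilde u]$ is constant up to $o(1)$ on bounded intervals. Averaging it over an interval in $s<T-1$, and using (21) and (28), shows that this constant is 1. Since $\tilde u=w$ on the support of $\chi$,
$$\langle\chi w,D\chi w\rangle\to\int\chi^2\,ds=\int\chi^2D\,d\nu_0.$$
In the present units, (26) holds with some fixed $c_0>0$ in place of $\frac1{16}$. It reads
$$c_0\|\chi w\|^2=\langle\chi w,D\chi w\rangle-\langle\chi w,(D-c_0)_+\chi w\rangle+o(1).$$
Approximate $(D-c_0)_+$ from below by compactly supported functions. By (31), the lower limit of the last inner product is at least $\int\chi^2(D-c_0)\,d\nu_0$. It follows that
$$\limsup\|\chi w\|^2\le\int\chi^2\,d\nu_0.$$
Together with step 2 and (25), this gives $\mathsf m=\mathsf m_0$ on the open slab.

**4) General states.** By (19), both conclusions survive $L^2$ limits. Thus $\mathsf m\ge\mathsf m_0$ for every $b_\infty$, with equality on the slab when $b_\infty\in L^2(\mathcal O)$.

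Split $b_\infty=b_1+b_2$ into its parts inside and outside $\mathcal O$. Along a further subsequence, the left-hand side of (30) is a nonnegative quadratic form on the span of $b_1$ and $b_2$. It vanishes on $b_1$, so by the Cauchy–Schwarz inequality it takes the same value on $b_\infty$ as on $b_2$. By (19), this value is at most $C_0e^{-\sigma/2}\|b_2\|^2$. This is (30). For $N=3$, Sec 3.4 gives $s_*=\infty$. ∎

### 6.3 The stability criterion

**Result 4.** *For each $\psi_0$, scale dominates shape at every choice of $\sigma=\sigma(\hbar)\ge1$ if and only if*
$$\max(E,\lambda^{1/3})\;\hbar^{-1/(2p)}\to\infty.\tag{32}$$

*Proof.* Condition (32) says that $\rho_f/\rho_c\to0$, so it is sufficient by Result 2.

If it fails, then (6) holds along a subsequence. The law of $\alpha$ is absolutely continuous, so $\alpha\ne0$ almost surely. By (9), on a sufficiently early slab $\mathsf m_0$ gives positive mass to shapes outside some closed neighbourhood of $\omega_0$. The same holds for $\mathsf m\ge\mathsf m_0$, whose total mass on that slab is finite. So the exact probability does not concentrate at $\omega_0$ there. ∎

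## 7 Interpreting the solutions

### 7.1 A second characteristic scale

The Bohr hyperradius of [2] is $\rho_B=\hbar^2/K$. For an initial scale $\rho_i$, the dimensionless $\hbar$ used above is $\sqrt{\rho_B/\rho_i}$. In ordinary units the critical scale is therefore
$$\rho_c=\rho_i\,(\rho_i/\rho_B)^{1/(4p)}.$$

**Example 1)** For three equal masses, set $G_{\rm N}=m_a=1$. The central configuration $(-1,0,1)$ has $\rho^2=2$ and $W/\rho=5/2$. The second derivative of $W/\rho$ along $(1,-2,1)/\sqrt6$ is 6. Hence $\mu_1=1+2\cdot6/(5/2)=29/5$. This gives $p\approx1.471$ and $1/(4p)\approx0.170$.

**Example 2)** For $N$ equal masses, let $r$ be the smallest gap of the central configuration. Then $\rho^2\ge r^2N(N^2-1)/12$ and $W/\rho\le(N\ln N)/r$. Separating the closest pair along a unit vector gives a second derivative of at least $4/r^3$.

So the Euclidean Hessian of $W/\rho$, multiplied by $\rho^3/W$, has an eigenvalue of at least $(N^2-1)/(3\ln N)$. This exceeds the radial eigenvalue 2, and therefore
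$$\mu_{\max}\ge1+\frac{N^2-1}{3\ln N}.$$
The exponent $1/(4p)$, which sets the length of the semiclassical dust era, is thus $O(\sqrt{\ln N}/N)$.

### 7.2 The probability of collapse in the flat model

For $\bar E=\bar\lambda=0$, every orbit with $\alpha\ne0$ reaches a collision. To prove this, suppose that one does not.

The positive linear coordinates $Y_k=-\sum_{a\le k}m_aq_a$, for $1\le k\le n$, obey
$$\ddot Y_k=-\sum_{a\le k<b}G_{\rm N}m_am_b/r_{ab}^2.$$
They are concave, so the solution exists for all later times, and then every $\dot Y_k\ge0$. Thus $\mathcal S=\sum\dot Y_k$ is comparable to the speed. At zero energy the speed is comparable to $r_{\min}^{-1/2}$, so $-\dot{\mathcal S}\asymp\mathcal S^4$ and $\mathcal S\asymp t^{-1/3}$. It follows that $r_{\min}\asymp t^{2/3}$ and $\rho=O(t^{2/3})$. The shape therefore stays in a compact subset of $\Sigma$.

The equations of Sec 3.1 are now autonomous, and give $(\Gamma^2)'=|q|_g^2$. This is McGehee's monotonicity [20]. LaSalle's principle forces $\omega\to\omega_0$. However,
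$$\frac{d^2W}{d\tau^2}=\mathrm{Hess}\,W\Big(\frac{d\omega}{d\tau},\frac{d\omega}{d\tau}\Big)+e^s|\nabla W|^2\ge0,$$
and $W$ tends to its minimum in the past. So $W$ is nondecreasing and nonconstant, which is a contradiction.

By (9), $X_\alpha(s+t)=X_{e^{pt}\alpha}(s)$. Hence the first collision has occurred by $\rho=r\rho_c$ exactly when $|\alpha|r^p\ge\alpha_c$, where $0<\alpha_c<\infty$ depends only on the direction of $\alpha$.

For three equal masses, reflection symmetry makes $\alpha_c$ a single number. Taking $\psi_0=\pi^{-1/4}e^{-z^2/2}$ in (29) gives, in the limiting ensemble,
$$\mathrm{Prob}(\text{collision by }r\rho_c)=\mathrm{erfc}\Big(\frac{\alpha_c}{\sqrt2\,\Delta\,r^p}\Big),\qquad\Delta^2=\frac{(2p+1)^2+2}{2(4p+1)^2}.$$
This has the form proposed by Press and Schechter [21]. Here it is derived from exact solutions of the timeless equation.

## 8 Conclusion

For flat and open models with $\Lambda\ge0$, the dust models of [2] can be treated with their actual pair potentials. Result 1 provides exact solutions and error bounds. Result 4 answers the stability question of [2] for semiclassical initial states. Result 3 describes the structure that forms when stability fails.

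### 8.1 Problem of Time applications

1) *Emergent time.* Result 2 shows that (16) governs exact solutions on bounded ranges of scale. The higher-derivative and back-reaction terms that are usually dropped are included in the estimate (22).

2) *Hidden time.* The variable $D$ is the dilational Euler time of [2], which is also used in [22]. Result 1iii) implies that, for $a<b$, the part of $G$ from $D\ge b$ to $D\le a$ has norm at most $40\hbar^{-2}e^{-(b-a)/(2\hbar)}$. Propagation backwards in this time is thus exponentially suppressed, with no semiclassical assumption.

3) *Timeless approaches.* The solutions are normalizable in the measure of Sec 4.1, so their naïve Schrödinger probabilities are well defined. In the limit of Result 3, these probabilities measure rectified time along an ensemble of classical histories.

### 8.2 Extensions and limitations

The proof of Result 1 uses only $W\ge K$ and (11). It therefore applies equally to $N\ge3$ gravitating particles without radiation in any dimension $d\ge2$, with $\mathbb S^{nd-1}$ in place of $\Sigma$ and $nd$ in place of $n$. There $G$ commutes with rotations, and so preserves the zero angular momentum constraint.

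Closed models and negative $\Lambda$ are not covered, since the positivity used in Sec 4.3 can fail for them. Results 2–4 are for fixed $N$ and radiation couplings of size $o(\hbar)$. They take the initial semiclassical form as an input, with shape fluctuations of size $\sqrt\hbar$ about the central shape. For $N\ge4$, orbits that meet triple or simultaneous double collisions are not followed further, and their contribution is only bounded, by (30).

## Appendix: reflection at simple collisions

Semiclassical propagation through Coulomb singularities is known in other settings [23]. For completeness, I prove the stationary version needed in Sec 6.2.

Use the coordinates of Sec 3.4. Let $\Psi$ be bounded in $L^2_{\rm loc}$ and locally in the Dirichlet form domain, with $(H-E)\Psi=o(h)$ up to the wall. Split $H=H_1+H_2$, where
$$H_1=\tfrac12P_x^2-k/x-R/x^2,\qquad H_2=\tfrac12P_Y^2+V_2(x,Y).$$
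Let $\hat a$ quantize a compactly supported symbol $a(Y,P_Y)$. Let $\chi(x)$ have small support and equal 1 near zero. Put $\phi=\chi\hat a\Psi$.

The operator $\chi\hat a$ commutes with the singular potentials, and $P_x\Psi$ is bounded away from the wall by ellipticity. Hence $(H-E)\phi=O(h)$. Also $H_2\phi=O(1)$, and so $H_1\phi=O(1)$. The identity
$$\mathrm{Re}\langle x^2\phi,H_1\phi\rangle=\tfrac12\|P_x(x\phi)\|^2-(\tfrac12h^2+R)\|\phi\|^2-k\langle\phi,x\phi\rangle$$
then shows that $D_1\phi=O(1)$, where $D_1=\frac12(xP_x+P_xx)$.

The virial identity in $x$ is
$$2\langle\phi,H_1\phi\rangle+k\langle\phi,x^{-1}\phi\rangle-\langle\phi,x\,\partial_xV_2\,\phi\rangle=-\frac2h\,\mathrm{Im}\langle(H-E)\phi,D_1\phi\rangle.$$
As in [24], it is justified by testing the equation against finite dilates of $\phi$, which stay in the form domain, and taking difference quotients. Its right-hand side is $O(1)$. Thus $\langle\phi,x^{-1}\phi\rangle=O(1)$, and the norm of $\phi$ on $x<\epsilon$ is $O(\sqrt\epsilon)$.

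Next, $\frac ih\langle\Psi,[H,\chi\hat a]\Psi\rangle\to0$ by the equation. Apply the preceding bound with a symbol equal to 1 near the support of $a$. It shows that the region $x<\epsilon$ contributes only $O(\sqrt\epsilon)+o(1)$ to this expectation. Letting $h\to0$ and then $\epsilon\to0$ gives
$$\int_{x>0}\frac{d}{dt}(\chi a)\,d\nu=0,$$
where $d/dt$ is taken along the classical flow.

By (10), incoming and outgoing orbits near the wall are each labelled by their value of $(Y,P_Y)$ at the wall. By invariance in the interior, $\nu$ is the product of $dt$ with flux measures $j_{\rm in}$ and $j_{\rm out}$ on these labels. The last identity becomes $\int a\,dj_{\rm in}=\int a\,dj_{\rm out}$. Since $a$ is arbitrary, the two fluxes agree. This is invariance under the elastic bounce.

## References

[1] J. B. Barbour and B. Bertotti, Proc. R. Soc. Lond. A **382** (1982) 295.

[2] E. Anderson, *Quantum cosmological relational model of shape and scale in 1-d*, arXiv:1003.4034.

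[3] F. Calogero, J. Math. Phys. **12** (1971) 419.

[4] A. Khare, J. Phys. A **29** (1996) L45.

[5] E. Anderson, arXiv:1101.4916; arXiv:1111.1472; arXiv:1305.4685.

[6] J. Barbour, M. Lostaglio and F. Mercati, arXiv:1301.6173.

[7] G. Rosati and S. L. Cacciatori, arXiv:2610.37696.

[8] G. F. R. Ellis and G. W. Gibbons, arXiv:1308.1852; arXiv:1409.0395.

[9] P. Perry, I. M. Sigal and B. Simon, Ann. Math. **114** (1981) 519.

[10] E. Skibsted and X. P. Wang, arXiv:2304.11904.

[11] S. Fournais and E. Skibsted, arXiv:math-ph/0306051; S. Richard, arXiv:math/0510504; K. Ito and T. Tagawa, arXiv:2601.01102.

[12] I. Herbst and E. Skibsted, arXiv:0710.0594.

[13] R. Schubert, R. O. Vallejos and F. Toscano, arXiv:1112.4056; R. Taboada, arXiv:2602.22834.

[14] A. H. Guth and S.-Y. Pi, Phys. Rev. D **32** (1985) 1899.

[15] E. Balslev and J. M. Combes, Commun. Math. Phys. **22** (1971) 280.

[16] E. Mourre, Commun. Math. Phys. **78** (1981) 391.

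[17] F. R. Moulton, Ann. Math. **12** (1910) 1.

[18] J. J. Halliwell and S. W. Hawking, Phys. Rev. D **31** (1985) 1777.

[19] M. Zworski, *Semiclassical Analysis* (American Mathematical Society, 2012).

[20] R. McGehee, Invent. Math. **27** (1974) 191.

[21] W. H. Press and P. Schechter, Astrophys. J. **187** (1974) 425.

[22] J. Barbour, T. Koslowski and F. Mercati, arXiv:1302.6264.

[23] C. Gérard and A. Knauf, Commun. Math. Phys. **143** (1991) 17; F. Castella, T. Jecko and A. Knauf, arXiv:math/0702009; N. Lohr, arXiv:2607.14313.

[24] J. Weidmann, Bull. Amer. Math. Soc. **73** (1967) 452.
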